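\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\pr}[1]{\textnormal{\textsc{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Average-Case Lower Bounds for Robust Sparse Estimation\\ from One Sparse Random Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
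\maketitle

\begin{abstract}
Brennan and Bresler showed, under a $k$-partite form of the planted clique conjecture, that polynomial time algorithms need about $k^2$ samples to estimate a $k$-sparse Gaussian mean from contaminated data. We give a short, self-contained proof. Our reduction converts a block of the adjacency matrix to Gaussian entries and multiplies it by one centered sparse Bernoulli matrix. We obtain the following.
\begin{itemize}
\item \textbf{Robust Sparse Mean Estimation:} Their lower bound holds in Huber's model under the \emph{ordinary} planted clique conjecture, and its range extends from $n=o(\epsilon^3k^2)$ to $n\le k^2$. In higher dimension the same proof reaches $n=\tilde o(k^2\epsilon^2/\tau^4)$ for $\ell_2$ error $\tau$.
\item \textbf{Semirandom Community Recovery and Universality:} Their two other main lower bounds follow from the same tools in under a page each. For these we keep the partite assumption.
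\end{itemize}
The first proof needs no partition of the graph, no planting of diagonal entries, no combinatorial design and no de Finetti theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Allowing for outliers can turn an easy estimation problem into an apparently hard one. The mean of $\mN(\mu,I_d)$, when it is $k$-sparse, can be estimated efficiently from $\tilde O(k)$ samples. With an $\epsilon$-fraction of outliers the dependence on $k$ stays linear for unrestricted algorithms, but the known efficient ones use $\tilde O(k^2/\epsilon^2)$ samples \cite{Li17,BDLS17}. Brennan and Bresler \cite{BB19} explained the quadratic dependence by an average-case reduction. They start from planted clique with the promise that the clique meets each class of a known partition exactly once, and much of their proof is spent preserving and exploiting this promise.

This paper shows that the promise, and the constructions built around it, can be dropped. Huber's model puts no constraint on the law of the outliers, so a reduction has to control only the inliers. For that, it suffices to know that a small random set of vertices usually misses the clique.

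\subsection{Results}

\paragraph{Robust Sparse Mean Estimation.} Theorem \ref{thm:main} is our main result. It contains the lower bound of \cite[Theorem 5.1]{BB19}, with a weaker hypothesis and a larger range of parameters. Its proof occupies Sections \ref{sec:tv}--\ref{sec:rsme}. The only estimate deferred is the standard bound on the norm of a centered Bernoulli matrix, which we prove in Appendix \ref{sec:app}.

\paragraph{Semirandom Community Recovery and Universality.} Theorems \ref{thm:semi} and \ref{thm:univ} recover the other two main results of \cite{BB19} under the assumption made there. Neither is needed for Theorem \ref{thm:main}.

\subsection{Related Work}

\paragraph{Lower bounds for robust sparse estimation.} A statistical query lower bound appears in \cite{DKS17}. The closest work to ours is \cite{BB19} and its successor \cite{BB20}. The latter assumes a bipartite version of the partite conjecture and obtains the tradeoff $n=\tilde o(k^2\epsilon^2/\tau^4)$. It multiplies each block of columns, known to contain one clique vertex, by a finite-field design or by a two-valued matrix with i.i.d.\ entries. Designs built from random regular graphs are used for related problems in \cite{BJ23}, again under the partite promise. We know of no earlier derivation of the robust estimation bound from ordinary planted clique.

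\paragraph{Reduction techniques.} Several of our tools are borrowed. Passing to an off-diagonal block of the adjacency matrix goes back to \cite{BR13,MW15}. Maps from bits to Gaussians are due to \cite{MW15,BBH18}, and general signed kernels are studied in \cite{LBP24}. We implement such maps by choosing between two independent draws, a rule resembling the tournament sampling of \cite{D24}. Applying a contraction and then restoring the noise is the device behind the dense Bernoulli rotations of \cite{BB20}. The norm bound is of the type proved in \cite{FO05}, and our proof of it follows \cite{BvH16}. The ternary matrix and the thresholding step in Section \ref{sec:semi} are adapted from \cite{BB19,BB20}. Our main new idea is to use sparse weights on all columns at once.

\subsection{Outline of the Paper}

Section \ref{sec:problems} states the problems and theorems, and Section \ref{sec:tv} collects three elementary lemmas. Section \ref{sec:mix} gives the reduction, which Section \ref{sec:rsme} applies to robust estimation. Sections \ref{sec:semi} and \ref{sec:univ} treat semirandom recovery and universality.

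\subsection{Notation}

We write $\one_S$ for the indicator vector of $S$, $J$ for an all-ones matrix, $\|W\|$ for the operator norm and $\Phi$ for the standard normal distribution function. Two laws are \emph{within} $\delta$ if their total variation distance is at most $\delta$. The source densities $0<q<p\le1$ are fixed throughout, and implicit constants may depend on them. For $S\subseteq[d]$ and $T\subseteq[N]$, let $\mM(S,T)$ be the law of a $d\times N$ matrix with independent entries that are $\Bern(p)$ on $S\times T$ and $\Bern(q)$ elsewhere. Finally, set
$$a_N=\frac{p-q}{15\sqrt{\log N}}.$$

\section{Problem Formulations and Main Lower Bounds}
\label{sec:problems}

\subsection{Formulations as Detection Problems}

Parameters are sequences. The sizes $n,k,d$ tend to infinity and are polynomially related, as the reductions of \cite{BB19} also require. A testing problem is \emph{hard} if the Type I$+$II error of every randomized polynomial time test is at least $1-o(1)$. For a composite hypothesis, the error is that of its worst member.

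\begin{definition}[Planted Dense Subgraph]
Let $K$ divide $N$. In $\pr{pds}(N,K)$ we observe a graph on $N$ vertices with independent edges. Under $H_0$ every edge has probability $q$. Under $H_1$ this is raised to $p$ inside a uniformly random set of $K$ vertices. In \emph{partite} $\pr{pds}(N,K)$, the vertices are divided into $K$ known parts of equal size, and the planted set takes one uniformly random vertex from each.
\end{definition}

\begin{conjecture}[\pr{pds} and Partite \pr{pds} Conjectures]
If $K=o(\sqrt N)$, then $\pr{pds}(N,K)$, respectively partite $\pr{pds}(N,K)$, is hard.
\end{conjecture}

The case $p=1$ is planted clique. The partite conjecture is the $k$-\pr{pc} or $k$-\pr{pds} assumption of \cite{BB19}. It implies the ordinary one, because randomly relabeling the vertices turns a partite instance into an ordinary instance.

\begin{definition}[Robust Sparse Mean Estimation]
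In $\pr{rsme}(n,k,d,\tau,\epsilon)$ we observe $n$ i.i.d.\ vectors in $\bR^d$. Under $H_0$ their law is $\mN(0,I_d)$. Under $H_1$ it is $(1-\epsilon)\mN(\mu,I_d)+\epsilon\mD_O$, where $\mu$ has at most $k$ nonzero entries, $\|\mu\|_2\ge\tau$, and $\mD_O$ is arbitrary.
\end{definition}

\begin{definition}[Semirandom Community Recovery]
In $\pr{semi-cr}(n,k,p_0,q_0)$, a graph is drawn as in $\pr{pds}$, with $n$ vertices, planted size $k$ and densities $p_0>q_0$. Before we see it, a randomized adversary who knows the planted set may delete any edges not inside that set. Under $H_0$ it may delete any edges.
\end{definition}

\begin{definition}[General Sparse Mixtures]
Let $\mD$ be a law on $\bR$, and let $\mP_\nu$, for $\nu\in\bR$, have density $f_\nu$ with respect to a law $\mQ$. Assume that $\mD$ and $\mQ$ can be sampled, and $f_\nu$ evaluated, in polynomial time. In $\pr{glsm}(n,k,d)$ we observe $n$ vectors of length $d$. Under $H_0$ all entries are i.i.d.\ from $\mQ$. Under $H_1$ we draw a uniformly random $k$-set $S\subseteq[d]$ and i.i.d.\ $\nu_1,\dots,\nu_n\sim\mD$. The entries of the $i$th vector are then independent, with law $\mP_{\nu_i}$ on $S$ and $\mQ$ elsewhere.
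\end{definition}

\subsection{Main Lower Bounds}

\begin{theorem}[Lower Bound for \pr{rsme}]\label{thm:main}
Let $\epsilon\in(0,1)$ and $K=\max\{k,\lceil\sqrt n\rceil\}$. Suppose that
$$kK=o(d),\qquad \epsilon K\ge\log K,\qquad \tau^2=o\left(\frac{\epsilon k}{K\log K}\right).$$
Under the \pr{pds} conjecture, $\pr{rsme}(n,k,d,\tau,\epsilon)$ is hard.
\end{theorem}

\begin{corollary}[Theorem 5.1 of \cite{BB19}]\label{cor:bb}
Let $k^2=o(d)$, $\epsilon\in(0,1)$, $n=o(\epsilon^3k^2)$ and $n=\Omega(k)$. Fix $c>0$ and put $\tau=\sqrt{\epsilon/(\log n)^{1+c}}$. Under either conjecture, $\pr{rsme}(n,k,d,\tau,\epsilon)$ is hard.
\end{corollary}

When $n\ge k^2$, the condition on $\tau$ in Theorem \ref{thm:main} reads $n=o(k^2\epsilon^2/(\tau^4\log^2n))$. This is the tradeoff of \cite{BB20} up to logarithms, here in dimension $d=\omega(k\sqrt n)$. The next two theorems imply Theorem 6.3, Corollary 6.4 and Theorem 7.6 of \cite{BB19}.

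\begin{theorem}[Lower Bound for \pr{semi-cr}]\label{thm:semi}
Fix $\beta\in[1/2,1)$. Let $k=\Theta(n^\beta)$, $\min\{q_0,1-q_0\}=\Omega(1)$ and $(p_0-q_0)^2=o(n/(k^2\log n))$. Under the partite conjecture, $\pr{semi-cr}(n,k,p_0,q_0)$ is hard.
\end{theorem}

\begin{theorem}[Universality for \pr{glsm}]\label{thm:univ}
Let $n=O(k^2)$ and $k^2=o(d)$. Let $\mD$ be symmetric, with $\mD([-1,1])=1-o(1/n)$. Suppose that for some $\delta=o(1)$ the sets
$$E_\nu=\left\{|f_\nu-f_{-\nu}|\le\frac{\delta}{\sqrt{k\log n}}\ \text{ and }\ |f_\nu+f_{-\nu}-2|\le\frac{\delta}{k\log n}\right\}$$
satisfy $\mP_\nu(E_\nu^c)+\mQ(E_\nu^c)=o(1/(nk))$, uniformly in $|\nu|\le1$. Under the partite conjecture, $\pr{glsm}(n,k,d)$ is hard.
\end{theorem}

\subsection{Overview of Techniques}

\paragraph{Missing the Clique.} Suppose that $Z_1,\dots,Z_N$ are Gaussian vectors, with mean $a\one_S$ for indices in an unknown set $T$ and mean zero otherwise. Choose $R\subseteq[N]$ by keeping each index with probability $\eta\le\epsilon/|T|$, and form
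$$\eta\sum_{j=1}^N Z_j-\sum_{j\in R}Z_j .$$
With probability at least $1-\epsilon$ the set $R$ misses $T$. The mean is then exactly $a\eta|T|\one_S$, whichever $R$ was chosen, and the sample is an inlier. Otherwise it counts as an outlier. Independent choices of $R$ give i.i.d.\ means. The weights are centered, so the matrix formed by $N$ such choices has norm only $O(\sqrt{N\eta})$. After dividing by this norm we can add noise to make the samples independent. With $|S|\asymp|T|\asymp k$ and $N$ slightly above $k^2$, we obtain $k^2$ samples whose inlier mean has length nearly $a\sqrt\epsilon$.

\paragraph{Comparison with Earlier Reductions.} The reductions in \cite{BB19,BB20} give all outliers a common mean. They achieve this by working on blocks with one planted column each, which is where the partite promise is used. Without that goal there are no blocks to maintain. We also avoid the graph cloning, diagonal planting, hyperplane matrices, de Finetti estimate and choice of prime powers in \cite[Sections 4 and 5]{BB19}. In their place we use one norm bound.

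\section{Average-Case Reductions in Total Variation}
\label{sec:tv}

As in \cite{BB19}, algorithms may evaluate explicit real expressions and sample Gaussian and Bernoulli variables exactly. Errors in total variation add over independent coordinates and over the steps of a reduction. We transfer hardness by the following observation.

\begin{fact}\label{fact:red}
Suppose that a polynomial time map sends each hypothesis of a hard problem to within $o(1)$ of a mixture of laws from the corresponding hypothesis of a second problem. Then the second problem is hard.
\end{fact}

Indeed, composing any test with the map increases its error by at most $o(1)$.

\begin{lemma}[Change of Measure by Two Draws]\label{lem:two}
Let $\mQ$ be a law, and let $u_x$ be functions on its sample space with $|u_x|\le1/2$. On input $x$, draw $z,z'\sim\mQ$ independently. Output $z$ with probability $\frac12(1+u_x(z)-u_x(z'))$, and $z'$ otherwise. Let the input be random, and put $\bar u(z)=\bE_x[u_x(z)]$.
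\begin{enumerate}
\item If $\bar u=0$, the output has law $\mQ$.
\item If $\bar u=(d\mP/d\mQ-1)\one_E$ for a law $\mP$ and a set $E$, the output is within $\mP(E^c)+\mQ(E^c)$ of $\mP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x$, each of the two draws contributes $\frac12(1+u_x-\bE_\mQ u_x)$ to the density of the output with respect to $\mQ$. Averaging over $x$, the output has density $1+\bar u-\bE_\mQ\bar u$. This proves (1). For (2), let $h=d\mP/d\mQ-1$, so that $\bE_\mQ h=0$. The output density differs from $1+h$ by $\bE_\mQ[h\one_{E^c}]-h\one_{E^c}$. Half the $L^1(\mQ)$ norm of this difference is at most $\bE_\mQ[|h|\one_{E^c}]\le\mP(E^c)+\mQ(E^c)$.
\end{proof}

\begin{lemma}[Gaussianization]\label{lem:gauss}
Let $N\ge2$ and $0\le a\le a_N$. There is an efficient randomized map that sends $\Bern(q)$ to $\mN(0,1)$ and sends $\Bern(p)$ to within $5N^{-4}$ of $\mN(a,1)$.
\end{lemma}

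\begin{proof}
Apply Lemma \ref{lem:two} with $\mQ=\mN(0,1)$, $\mP=\mN(a,1)$, $E=\{|z|\le3\sqrt{\log N}\}$ and
$$u_x(z)=\frac{x-q}{p-q}\,\big(e^{az-a^2/2}-1\big)\one_E(z).$$
On $E$ we have $|az-a^2/2|\le(p-q)/4$, so $|u_x|\le1/2$. The first factor has mean $0$ under $\Bern(q)$ and mean $1$ under $\Bern(p)$. Finally, $\mP(E^c)+\mQ(E^c)\le4\exp(-(3\sqrt{\log N}-a)^2/2)\le5N^{-4}$.
\end{proof}

\begin{lemma}[Contractions]\label{lem:contract}
Let $\Lambda$ be a linear map between Euclidean spaces with $\|\Lambda\|\le1$. If $z\sim\mN(v,I)$ and $g\sim\mN(0,I)$ are independent, then $\Lambda z+(I-\Lambda\Lambda^\top)^{1/2}g\sim\mN(\Lambda v,I)$.
\end{lemma}

\begin{proof}
The sum is Gaussian with mean $\Lambda v$ and covariance $\Lambda\Lambda^\top+(I-\Lambda\Lambda^\top)$.
\end{proof}

\section{Reduction to Sparse Mixtures}
\label{sec:mix}

Our reduction is shown in Figure \ref{fig:mix}. Here and below, $C$ is the absolute constant of Lemma \ref{lem:norm}.

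\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{6.1in}
\textbf{Algorithm} \pr{Sparse-Mix}

\smallskip
\textit{Inputs}: Matrix $A\in\{0,1\}^{d\times N}$, sample size $n$, density $\eta$, mean $a$
\begin{enumerate}
\item \textit{Gaussianize}: Apply Lemma \ref{lem:gauss} independently to each entry of $A$, obtaining $Z\in\bR^{d\times N}$.
\item \textit{Draw Weights}: Sample $B\in\{0,1\}^{N\times n}$ with i.i.d.\ $\Bern(\eta)$ entries and set
$$W=\frac{\eta J-B}{C\sqrt{N\eta}}.$$
If $\|W\|>1$, output zero vectors and stop.
\item \textit{Mix}: Sample $G\in\bR^{d\times n}$ with i.i.d.\ $\mN(0,1)$ entries and output the columns of
$$X=ZW+G\,(I_n-W^\top W)^{1/2}.$$
\end{enumerate}
\end{minipage}}
\caption{Reduction from a planted Bernoulli submatrix to a sparse Gaussian mixture.}
\label{fig:mix}
\end{figure}

\begin{theorem}[Reduction to Sparse Mixtures]\label{thm:mix}
Let $N\ge3$, $n\le N$, $0\le a\le a_N$ and $\eta\in(0,1)$ with $N\eta\ge\log N$. Let $A\sim\mM(S,T)$, where $|S|\le N$ and the sets may be empty. Then the output of \pr{Sparse-Mix} is within $O(1/N)$ of $n$ i.i.d.\ copies of
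\begin{equation}\label{eq:mix}
\frac{a\,(\eta|T|-\xi)}{C\sqrt{N\eta}}\,\one_S+g,\qquad\text{where }\xi\sim\mathrm{Bin}(|T|,\eta)\text{ and }g\sim\mN(0,I_d)\text{ are independent.}
\end{equation}
\end{theorem}

The proof uses the following standard estimate, proved in Appendix \ref{sec:app}.

\begin{lemma}[Norm of a Centered Bernoulli Matrix]\label{lem:norm}
There is an absolute constant $C$ with the following property. If $N\ge3$, $n\le N$, $N\eta\ge\log N$, and $B$ is an $N\times n$ matrix of i.i.d.\ $\Bern(\eta)$ entries, then $\bP[\|B-\eta J\|>C\sqrt{N\eta}]\le1/N$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
At most $N^2$ entries are planted. By Lemma \ref{lem:gauss}, at a cost of $5N^{-2}$ we may assume that $Z$ is $a\one_S\one_T^\top$ plus i.i.d.\ standard Gaussian noise. Fix any $W$ with $\|W\|\le1$. Lemma \ref{lem:contract}, applied to each row with $\Lambda=W^\top$, shows that $X$ has the law of
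$$X'=a\one_S\one_T^\top W+G',$$
where $G'$ has i.i.d.\ $\mN(0,1)$ entries and is independent of $W$. Define $X'$ by this formula for every $W$. By Lemma \ref{lem:norm}, the unconditional laws of $X$ and $X'$ are within $1/N$. The $i$th column of $X'$ has the form \eqref{eq:mix} with $\xi=\sum_{j\in T}B_{ji}$. These columns are i.i.d.\ because the columns of $B$ and of $G'$ are.
\end{proof}

\section{Lower Bounds for Robust Sparse Mean Estimation}
\label{sec:rsme}

It remains to choose the parameters and to recognize \eqref{eq:mix} as a contaminated Gaussian.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let the integer $w$ tend to infinity so slowly that $w\le K$, $wkK\le d$ and $w\tau^2=o(\epsilon k/(K\log K))$. Set
$$N=wK^2,\qquad m=wkK,\qquad\eta=\epsilon/K,\qquad a=a_N.$$
Then $m,n\le N$, and eventually $N\eta\ge w\log K\ge\log N$. By assumption $\pr{pds}(2N,K)$ is hard. Given an instance, take the block of its adjacency matrix whose rows are the first $m$ vertices and whose columns are the last $N$. Append $d-m$ rows of i.i.d.\ $\Bern(q)$ entries and run \pr{Sparse-Mix}.

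The row and column vertices are disjoint. Hence, given the planted set, the input has law $\mM(S,T)$, where $S$ and $T$ are the planted rows and columns. Under $H_0$ both are empty, and \eqref{eq:mix} is $\mN(0,I_d)$.

Under $H_1$, the sizes $|S|$ and $|T|$ are hypergeometric with means $k/2$ and $K/2$, and their variances are at most their means. By Chebyshev's inequality, with probability $1-o(1)$,
$$k/4\le|S|\le k\qquad\text{and}\qquad K/4\le|T|\le K.$$
Fix such $S$ and $T$. In \eqref{eq:mix} we have $\bP[\xi=0]\ge1-\eta|T|\ge1-\epsilon$, and on this event the law is $\mN(\mu,I_d)$ with
$$\mu=\frac{a\eta|T|}{C\sqrt{N\eta}}\,\one_S .$$
Subtracting $(1-\epsilon)\mN(\mu,I_d)$ from the law of \eqref{eq:mix} therefore leaves a nonnegative measure of mass $\epsilon$, which we call $\epsilon\mD_O$. The vector $\mu$ has at most $k$ nonzero entries. Since $a^2\asymp1/\log K$,
$$\|\mu\|_2^2=\frac{a^2\eta|T|^2|S|}{C^2N}\ge\frac{a^2\epsilon k}{64C^2wK}=\omega(\tau^2).$$
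So $n$ i.i.d.\ copies of \eqref{eq:mix} form an $H_1$ instance of $\pr{rsme}(n,k,d,\tau,\epsilon)$. Theorem \ref{thm:mix} and Fact \ref{fact:red} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bb}]
Eventually $n\le k^2$, so $K=k$. The two bounds on $n$ give $\log n\asymp\log k$ and $\epsilon^3k\to\infty$. Thus $\tau^2=o(\epsilon/\log k)$, and eventually $\epsilon k\ge k^{2/3}\ge\log k$. Theorem \ref{thm:main} applies.
\end{proof}

If $\epsilon\asymp(\log n)^{-c'}$ with $c'>1$, then any $c<c'-1$ gives $\tau=\omega(\epsilon)$. This is the $k$-to-$k^2$ gap of \cite[Corollary 5.2]{BB19}.

\section{Lower Bounds for Semirandom Community Recovery}
\label{sec:semi}

Here we multiply on both sides, so we need a symmetric matrix with signal on its diagonal. The adjacency matrix has no diagonal. We supply one from vertex degrees, which lose little signal when $K$ is only slightly below $\sqrt N$.

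\begin{proof}[Proof of Theorem \ref{thm:semi}]
Let $w\to\infty$ slowly and put $K=\lceil\sqrt{n/w}\rceil$. Let $L=3^t$ be the least power of $3$ with $KL\ge k$, and set $b=\lfloor n/(3KL)\rfloor$ and $N=bKL$. Since $K=o(k)$ and $k=o(n)$, we have $KL\asymp k$ and $N\asymp n$. We reduce from partite $\pr{pds}(2N,2K)$, which is hard. Let $V$ be the union of the first $K$ parts. Condition on the planted set and let $T$ be its intersection with $V$, which is empty under $H_0$.

\emph{Step 1: Filling the diagonal.} Let $a\le a_N$, to be chosen below, and $\sigma=aK/\sqrt N$. Apply Lemma \ref{lem:gauss} with mean $a$ to the pairs with one end in $V$, and with mean $\sqrt2\sigma\le a$ to the pairs inside $V$. Call the results $Z_{xy}$. At a cost of $o(1)$ we treat them as exactly Gaussian. For distinct $x,y\in V$ set
$$M_{xy}=\frac{Z_{xy}}{\sqrt2},\qquad M_{xx}=\frac1{\sqrt N}\sum_{z\notin V}Z_{xz}.$$
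Then $M$ is $\sigma\one_T\one_T^\top$ plus symmetric noise with independent entries, of variance $1$ on the diagonal and $1/2$ above it. This noise is the standard Gaussian on symmetric matrices with the Frobenius inner product.

\emph{Step 2: Spreading the signal.} Let $F$ have rows $x\in\mathbb F_3^t$ and columns $(y,c)\in\mathbb F_3^t\times\mathbb F_3$. Its entry is $2$ if $\langle x,y\rangle=c$ and $-1$ otherwise. For a fixed $y$, the three columns contribute $6$ to the inner product of rows $x$ and $x'$ if $\langle x-x',y\rangle=0$, and $-3$ otherwise. If $x\ne x'$, the first case occurs for one third of the $y$. Hence $FF^\top=6L\cdot I$.

Choose integers $0\le L_1,\dots,L_K\le L$ with sum $k$. Cut the $j$th part of $V$ into $b$ blocks of size $L$. Give each of these blocks a copy of $F/\sqrt{6L}$, keeping the columns for only $L_j$ values of $y$. Arrange all copies block-diagonally. This uses $3bk\le n$ columns, and we add zero columns to get an $N\times n$ matrix $W$ with $\|W\|\le1$. The vector $s=\sqrt{6L}\,W^\top\one_T$ has entries in $\{2,-1,0\}$. Under $H_1$ exactly $k$ of them equal $2$, and under $H_0$ we have $s=0$.

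The map $M\mapsto W^\top MW$ is a contraction in Frobenius norm. Apply Lemma \ref{lem:contract} to it and multiply the result by $\sqrt2$. Above the diagonal we obtain independent variables
$$Y_{ij}\sim\mN(\theta s_is_j,1),\qquad\theta=\frac{\sqrt2\,\sigma}{6L}.$$
At $a=a_N$ we have $\theta\asymp w^{-1}\sqrt{n/(k^2\log n)}$. Also $p_0-q_0\to0$, so $\Phi^{-1}(p_0)-\Phi^{-1}(q_0)=O(p_0-q_0)$. If $w$ grows slowly enough, we can therefore choose $a\le a_N$ with $3\theta=\Phi^{-1}(p_0)-\Phi^{-1}(q_0)$.

\emph{Step 3: Thresholding.} Join $i$ and $j$ when $Y_{ij}>\theta-\Phi^{-1}(q_0)$, and relabel the vertices at random. Given the relabeled vector $s$, edges are independent with probabilities
$$p_{ij}=\Phi\big(\Phi^{-1}(q_0)+\theta(s_is_j-1)\big).$$
This equals $p_0$ if $s_i=s_j=2$. For all other pairs $s_is_j\le1$, so $p_{ij}\le q_0$. Under $H_1$ the set $\{i:s_i=2\}$ is a uniformly random $k$-set. An adversary given this set can sample $s$ from its conditional law and delete each edge not inside the set with probability $1-p_{ij}/q_0$. This produces exactly our output law. The same deletions with $s=0$ handle $H_0$, and Fact \ref{fact:red} applies.
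\end{proof}

\section{Universality of Lower Bounds for Sparse Mixtures}
\label{sec:univ}

When $|T|=1$, the mixture \eqref{eq:mix} has just two components. Under the partite promise we thus obtain the imbalanced sparse Gaussian mixtures of \cite{BB19} as a special case. In $\pr{isgm}(n,k,d,\mu,\epsilon)$, the $n$ samples are i.i.d.\ $\mN(0,I_d)$ under $H_0$. Under $H_1$, a uniformly random $k$-set $S$ is drawn, and the samples are i.i.d.\ copies of $\mu(1-\xi/\epsilon)\one_S+g$, with independent $\xi\sim\Bern(\epsilon)$ and $g\sim\mN(0,I_d)$.

\begin{corollary}[Reduction to \pr{isgm}]\label{cor:isgm}
Let $k$ divide $N$, let $L\ge\max\{N/k,k,3\}$, and let $\epsilon\in(0,1)$ with $\epsilon L\ge\log L$. Suppose that $n\le kL$, $d\ge N$ and $0\le\mu\le a_L\sqrt{\epsilon/L}/C$. There is a map, running in time polynomial in $d$ and $L$, that sends partite $\pr{pds}(2N,2k)$ to within $O(k/L)$ of $\pr{isgm}(n,k,d,\mu,\epsilon)$ under both hypotheses.
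\end{corollary}

\begin{proof}
Take the first $k$ parts as rows. Each of the last $k$ parts gives a block of columns, which we pad to size $d\times L$ with $\Bern(q)$ entries. Given the planted set, the blocks are independent, share the same $k$ planted rows, and have one planted column each. Run \pr{Sparse-Mix} on each block with $L$ samples, $\eta=\epsilon$ and $a=C\mu\sqrt{L/\epsilon}$. The coefficient of $\one_S$ in \eqref{eq:mix} becomes $\mu(1-\xi/\epsilon)$. Keep $n$ of the $kL$ samples and apply one random permutation to the $d$ coordinates. Under $H_0$ the same argument applies with $S=\emptyset$.
\end{proof}

With $\epsilon=1/r$ and $L=r^t$, this plays the role of \cite[Theorem 4.2]{BB19}. The constants differ, and our input has a planted set twice as large. We now change the marginals by a second use of Lemma \ref{lem:two}.

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Let the integer $w\le k$ tend to infinity so slowly that $w\delta\to0$ and $wk^2\le d$. Apply Corollary \ref{cor:isgm} with $N=wk^2$, $L=wk$ and $\epsilon=1/2$. It shows that $\pr{isgm}(n,k,d,\mu,1/2)$ is hard for some $\mu\asymp(wk\log n)^{-1/2}$. Under $H_1$, sample $i$ has mean $s_i\mu\one_S$ for i.i.d.\ uniform signs $s_i$.

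Draw $\nu_1,\dots,\nu_n\sim\mD$ independently. Except with probability $o(1)$, on which we output anything, all lie in $[-1,1]$. To each entry $x$ of sample $i$, apply Lemma \ref{lem:two} with $\nu=\nu_i$ and
$$u_x=\left(\frac{\sqrt e\,\sin x}{\sin\mu}\cdot\frac{f_\nu-f_{-\nu}}2+\frac{1-\sqrt e\,\cos x}{1-\cos\mu}\cdot\frac{f_\nu+f_{-\nu}-2}2\right)\one_{E_\nu}.$$
By the definition of $E_\nu$, we have $|u_x|=O(\delta\sqrt w+\delta w)$, which is eventually at most $1/2$. If $x\sim\mN(t,1)$, then $\sqrt e\,\bE\sin x=\sin t$ and $\sqrt e\,\bE\cos x=\cos t$. Thus $\bar u=0$ when $t=0$, and $\bar u=(f_{\pm\nu}-1)\one_{E_\nu}$ when $t=\pm\mu$.

Condition on $S$, the $s_i$ and the $\nu_i$. The output entries are independent, and those that are not planted have law exactly $\mQ$. Since $E_\nu=E_{-\nu}$, each of the $nk$ planted entries is within $o(1/(nk))$ of $\mP_{s_i\nu_i}$. By the symmetry of $\mD$, the products $s_i\nu_i$ are i.i.d.\ with law $\mD$. The output is therefore within $o(1)$ of $\pr{glsm}(n,k,d)$ under both hypotheses, and Fact \ref{fact:red} applies.
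\end{proof}

\appendix

\section{Deferred Proof}
\label{sec:app}

The argument below is the moment comparison of Bandeira and van Handel \cite{BvH16}, which replaces a large sparse matrix by a small dense one.

\begin{proof}[Proof of Lemma \ref{lem:norm}]
Deleting columns does not increase the norm, so assume $n=N$. Put $H=B-\eta J$, $D=N\eta$, $\ell=\lceil\log N\rceil$ and $r=\lceil D\rceil+\ell\le4D$. Let $Y$ be an $r\times r$ matrix of i.i.d.\ entries, equal to $2$ with probability $1/3$ and to $-1$ otherwise. Both matrices have centered entries, and for $j\ge2$ we have $|\bE H_{11}^j|\le\eta$ and $\bE Y_{11}^j\ge1$.

Expand $\bE\operatorname{tr}(HH^\top)^\ell$ and $\bE\operatorname{tr}(YY^\top)^\ell$ as sums over closed walks of length $2\ell$ alternating between rows and columns. Group the walks by shape, that is, up to relabeling of rows and of columns. A shape that uses some edge exactly once contributes zero to both sums. Any other shape, with $v$ vertices, has at least $v-1$ distinct edges and at most $\ell$ vertices on each side. It contributes at most $N^v\eta^{v-1}\le ND^v$ to the first sum and at least $(r-\ell)^v\ge D^v$ to the second. Hence
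$$\bE\|H\|^{2\ell}\le N\,\bE\operatorname{tr}(YY^\top)^\ell\le Nr\,\bE\|Y\|^{2\ell}.$$

Take a $1/4$-net of the unit sphere of $\bR^r$ with at most $9^r$ points. Then $\|Y\|\le2\max x^\top Yy$ over pairs of net points, and Hoeffding's inequality gives $\bP[\|Y\|>2t]\le81^re^{-2t^2/9}$. So $\|Y\|^2$ is stochastically dominated by $18(r\log81+\zeta)$, where $\zeta$ is a standard exponential variable. It follows that
$$\big(\bE\|Y\|^{2\ell}\big)^{1/\ell}\le18(r\log81+\ell)\le C_0D$$
for an absolute constant $C_0$. With $C^2=e^5C_0$, Markov's inequality yields $\bP[\|H\|>C\sqrt D]\le Nr\,e^{-5\ell}\le4N^{-3}\le1/N$.
\end{proof}

\end{document}
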